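\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mdp}{\widetilde{m}_2}

\begin{document}

\title{Covering problems for non-parallel and antipodal boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $r$-uniform hypergraph which is not $2$-DP-colourable has at least $2^{r-1}$ edges. Bernshteyn and Kostochka showed that this bound is asymptotically correct, and conjectured that the excess over $2^{r-1}$ of the true minimum can nevertheless be arbitrarily large. Potapov later found that there is no excess when $r$ is odd. We prove the conjecture, showing that the excess is exponential in $r$ when $r$ is even. We obtain the same conclusion for covers of the discrete cube by non-parallel boxes of codimension $r$.
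\end{abstract}
\maketitle

\section{Introduction}

A classical problem of Erd\H{o}s~\cite{erdos} asks for the least number $m_2(r)$ of edges in an $r$-uniform hypergraph which is not $2$-colourable. It can be viewed as a problem about boxes. A \emph{box of codimension $r$} in $\{0,1\}^n$ is a set obtained by fixing the values of $r$ coordinates, and the set of these coordinates is its \emph{support}. Two boxes are \emph{parallel} if they have the same support, and \emph{antipodal} if moreover they fix every coordinate of the support to opposite values. The colourings which make a given edge monochromatic form an antipodal pair of boxes, and a hypergraph fails to be $2$-colourable exactly when these pairs cover the cube. Comparing volumes gives $m_2(r)\geq 2^{r-1}$. This is far from the truth, since Beck~\cite{beck} proved that $m_2(r)/2^r\to\infty$.

Bernshteyn and Kostochka~\cite{bk} studied the same problem for DP-colouring, a notion introduced for graphs by Dvo\v{r}\'ak and Postle~\cite{dp}. Here an edge may forbid any two opposite colourings of its vertices. Thus a hypergraph on $[n]$, without repeated edges, is \emph{not $2$-DP-colourable} if one can choose for each edge $S$ an antipodal pair of boxes with support $S$ so that the chosen boxes cover $\{0,1\}^n$. Let $\mdp(r)$ be the least number of edges in such an $r$-uniform hypergraph. The volume bound $\mdp(r)\geq 2^{r-1}$ still holds, and this time it is nearly sharp.

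\begin{theorem}[Bernshteyn, Kostochka~\cite{bk}]\label{thm:bk}
We have $\mdp(r)=(1+o(1))2^{r-1}$. If $r$ is even then $\mdp(r)\geq 2^{r-1}+1$.
\end{theorem}

They expected that the volume bound can be improved by more than a constant.

\begin{conjecture}[Bernshteyn, Kostochka~\cite{bk}]\label{conj:bk}
The difference $\mdp(r)-2^{r-1}$ can be arbitrarily large.
\end{conjecture}

Potapov~\cite{potapov} showed that the volume bound is attained for odd $r$, so the conjecture concerns even $r$. For these we know of no lower bound better than $2^{r-1}+1$. Our main result proves Conjecture~\ref{conj:bk}, and shows that the difference is in fact $2^{\Theta(r)}$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large even $r$,
\[
2^{r-1}+2^{cr}\leq \mdp(r)\leq 2^{r-1}+3\cdot 2^{r/2}.
\]
\end{theorem}

There is a natural companion problem with single boxes in place of pairs. Let $u(r)$ be the least number of pairwise non-parallel boxes of codimension $r$ which cover a cube $\{0,1\}^n$, where $n$ may be as large as we like. Here the parity of $r$ makes no difference.

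\begin{theorem}\label{thm:single}
There is a constant $c>0$ such that, for all sufficiently large $r$,
\[
2^{r}+2^{cr}\leq u(r)\leq 2^{r}+3\cdot 2^{r/2}.
\]
\end{theorem}

The new parts of these theorems are the lower bounds. Upper bounds of this order go back to~\cite{bk}, and we include a short construction only to keep the paper self-contained.

Our starting point is the parity test of Alon, Bohman, Holzman and Kleitman~\cite{abhk} for partitions into boxes, which was also used by Buci\'c, Lidick\'y, Long and Wagner~\cite{bllw}. Two ideas in the latter paper have parallels here. One is that changing the weights in the parity test can gain an exponential factor. The other is that a lower bound may become accessible once it is strengthened to a statement about the number of times each point is covered. In our strengthened statement the boxes disappear altogether. The lower bounds both follow from the next result, whose Fourier notation is recalled in Section~\ref{sec:setup}.

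\begin{theorem}\label{thm:fourier}
There is a constant $c_0>0$ such that the following holds for all sufficiently large $r$ and all $n$. If $\nu\colon\{0,1\}^n\to[0,\infty)$ has mean $1$ and degree at most $r$, then fewer than $2^{(1-c_0)r}$ sets $S$ of size $r$ satisfy $|\hat\nu(S)|\geq 2^{-c_0r}$.
\end{theorem}

Non-negativity cannot be dropped. For distinct coordinates $a_1,b_1,\dots,a_r,b_r$, the function $\prod_{i=1}^r\big((-1)^{x_{a_i}}-(-1)^{x_{b_i}}\big)$ has mean absolute value $1$, and it has $2^r$ coefficients equal to $\pm1$ on sets of size $r$. The proof of Theorem~\ref{thm:fourier} combines a weighted parity test with the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{ggmt}. We make no attempt to compute the constants, and the correct exponents remain open.

In Section~\ref{sec:setup} we recall the parity argument and state the results that we need. Section~\ref{sec:covers} gives the construction and deduces Theorems~\ref{thm:main} and~\ref{thm:single} from Theorem~\ref{thm:fourier}, which is proved in Section~\ref{sec:fourier}. Some open problems are collected in Section~\ref{sec:concl}.

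We mention that other questions on dividing the discrete cube into boxes have been studied recently, such as counting the partitions~\cite{abp} and describing the irreducible ones~\cite{filmus}.

\section{Set-up and previous results}\label{sec:setup}

We identify $\{0,1\}^n$ with $\F_2^n$, and subsets of $[n]$ with their indicator vectors, so that $S+T$ is the symmetric difference. For $I\subseteq[n]$ we write $\F_2^I$ for the space of vectors supported on $I$. Put $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ and $\hat f(S)=\E[f\chi_S]$, where $\E$ is the uniform average. A function $f$ has \emph{degree at most $r$} if $\hat f(S)=0$ whenever $|S|>r$. A \emph{density} is a non-negative function $\nu$ with $\E\nu=1$. A density satisfies $|\hat\nu(S)|\leq 1$ for all $S$, and we write
\[
\Spec_\delta(\nu)=\{S\subseteq[n]: |\hat\nu(S)|\geq\delta\}.
\]

We begin with the parity test, in the form which gives the second part of Theorem~\ref{thm:bk}. Call a box \emph{even} or \emph{odd} according to the parity of the sum of its fixed values. For a family of boxes, let $\sigma(S)$ be the number of even members with support $S$ minus the number of odd members with support $S$.

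\begin{lemma}\label{lem:parity}
Let $B^1,\dots,B^m$ be boxes of codimension $r\geq1$ which cover $\{0,1\}^n$, and let $g=\sum_j 1_{B^j}-1$. Then $g$ is non-negative, has degree at most $r$, and has mean $2^{-r}(m-2^r)$. Moreover, $\hat g(S)=2^{-r}\sigma(S)$ for every set $S$ of size $r$.
\end{lemma}

\begin{proof}
If $B$ has support $U$ and $b\in B$, then $1_B=2^{-r}\sum_{T\subseteq U}\chi_T(b)\chi_T$. A set $S$ of size $r$ occurs in this sum only if $S=U$. Summing over the boxes gives the last three claims, and $g\geq0$ because the boxes form a cover.
\end{proof}

In other words, if we let the coordinates in $S$ vary and count points with a sign given by their parity, then only the boxes with support $S$ contribute. For even $r$, the two boxes of an antipodal pair have the same parity. Hence $\sigma(S)=\pm2$ for every edge $S$, so $g\neq0$ and $m>2^r$. This argument uses a single edge, and our task will be to use all the edges at once.

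We shall need four known results. The first is a consequence of hypercontractivity.

\begin{theorem}[{see \cite[Theorem 9.22]{odonnell}}]\label{thm:hyper}
If $f\colon\{0,1\}^n\to\mathbb{R}$ has degree at most $r$, then $(\E f^2)^{1/2}\leq e^r\,\E|f|$.
\end{theorem}

An \emph{additive quadruple} in a set $A\subseteq\F_2^n$ is a solution of $a_1+a_2=a_3+a_4$ with all $a_i\in A$.

\begin{theorem}[{Balog, Szemer\'edi, Gowers; see \cite[Section 2.5]{taovu}}]\label{thm:bsg}
There is a constant $C$ such that, if $K\geq2$ and a non-empty set $A\subseteq\F_2^n$ has at least $|A|^3/K$ additive quadruples, then some $A'\subseteq A$ satisfies $|A'|\geq K^{-C}|A|$ and $|A'+A'|\leq K^C|A'|$.
\end{theorem}

\begin{theorem}[Gowers, Green, Manners, Tao~\cite{ggmt}]\label{thm:pfr}
If $A\subseteq\F_2^n$ is non-empty and $|A+A|\leq K|A|$, then $A$ is covered by at most $2K^{12}$ cosets of a subspace of size at most $|A|$.
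\end{theorem}

Let $H$ be a subspace of $\F_2^n$. For $F\subseteq[n]$, let $\rho(F)$ be the dimension of $\{T\cap F:T\in H\}$. This is the rank function of a matroid on $[n]$. A set $I$ is \emph{independent} if $\rho(I)=|I|$, and a maximal independent set is an \emph{information set} of $H$. So $I$ is an information set exactly when $T\mapsto T\cap I$ is a bijection from $H$ to $\F_2^I$, and then $|I|=\dim H$. The last result that we quote is a case of the matroid union theorem.

\begin{theorem}[{Edmonds, Nash-Williams; see \cite[Chapter 42]{schrijver}}]\label{thm:union}
The largest size of a union of two independent sets is the minimum of $2\rho(F)+|[n]\setminus F|$ over all $F\subseteq[n]$.
\end{theorem}

\section{Covering by boxes}\label{sec:covers}

\subsection{Upper bounds}
The construction has two stages. A cyclic family of boxes, of the kind used for cube tilings by Lagarias and Shor~\cite{ls}, covers almost everything. The rest is covered by multiplying out a four-dimensional example, with each factor chosen according to the outcome in the previous one.

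\begin{proposition}\label{prop:upper}
For $s\geq2$ we have $u(2s)\leq 2^{2s}+3\cdot2^{s-1}$.
\end{proposition}

\begin{proof}
Use coordinates $y_{i,t}$ with $i\in[2s]$ and $t\in\{0,1\}$. For each $\varepsilon\in\{0,1\}^{2s}$ take the box
\[
\{y: y_{i,\varepsilon_i}=\varepsilon_{i+1}\text{ for all }i\},
\]
where $\varepsilon_{2s+1}=\varepsilon_1$. These $2^{2s}$ boxes have distinct supports. A point $y$ defines maps $\varphi_i(t)=y_{i,t}$ from $\{0,1\}$ to itself, and it is covered whenever $\varphi_{2s}\circ\dots\circ\varphi_1$ has a fixed point. This happens if some $\varphi_i$ is constant. It therefore remains to cover the points with $y_{i,0}\neq y_{i,1}$ for all $i$.

Split the coordinates into $s$ blocks, writing $(a,b,v,w)=(y_{2j-1,0},y_{2j-1,1},y_{2j,0},y_{2j,1})$ in block $j$. The remaining points have $a\neq b$ and $v\neq w$ in every block. Set $\tau_1=0$. For $j<s$ we fix two coordinates of block $j$ to unequal values, in either of the two possible ways. If $\tau_j=0$ we fix $a,b$ and let $\tau_{j+1}=a$, and if $\tau_j=1$ we fix $v,w$ and let $\tau_{j+1}=v$. In block $s$ we make one of three choices, namely
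\begin{align*}
&\{a=0,\ b=1\},\quad \{a=1,\ v=0\},\quad \{a=1,\ w=0\} &&\text{if }\tau_s=0,\\
&\{v=0,\ w=1\},\quad \{v=1,\ b=0\},\quad \{w=0,\ b=1\} &&\text{if }\tau_s=1.
\end{align*}
Each row covers all four points with $a\neq b$ and $v\neq w$, so the resulting $3\cdot2^{s-1}$ boxes cover what remained.

The six supports in the display are distinct. Hence the support of a new box determines $\tau_1,\dots,\tau_s$ and the final choice, and these determine the box. Every new support contains both $y_{1,0}$ and $y_{1,1}$, so it differs from all supports of the first family.
\end{proof}

We have $u(r+1)\leq2u(r)$: take two covers on disjoint sets of coordinates, and let one new coordinate decide which of them is used. It follows that $u(r)\leq2^r+3\cdot2^{r/2}$ for all $r\geq4$. Also $\mdp(r)\leq u(r-1)$. Indeed, given a cover by non-parallel boxes $B$ of codimension $r-1$, the boxes $\{0\}\times B$ and their antipodes form a cover in one more dimension. This proves the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:single}.

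\subsection{Lower bounds}
Both lower bounds are cases of the following statement.

\begin{proposition}\label{prop:lower}
Let $c_0$ be as in Theorem~\ref{thm:fourier} and let $r$ be sufficiently large. Suppose that $m$ boxes of codimension $r$ cover $\{0,1\}^n$, and that $\sigma(S)\neq0$ for at least $2^{r-1}$ sets $S$. Then $m>2^r+2^{c_0r}$.
\end{proposition}

\begin{proof}
The function $g$ of Lemma~\ref{lem:parity} is non-negative and not identically zero. So $m>2^r$, and $\nu=g/\E g$ is a density of degree at most $r$. Each $S$ with $\sigma(S)\neq0$ has size $r$ and satisfies $|\hat\nu(S)|\geq1/(m-2^r)$. Since $2^{r-1}\geq2^{(1-c_0)r}$, Theorem~\ref{thm:fourier} gives $1/(m-2^r)<2^{-c_0r}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:single}]
A cover by non-parallel boxes has at least $2^r$ supports, each with $\sigma(S)=\pm1$. Hence $u(r)>2^r+2^{c_0r}$. If $r$ is even, a cover by antipodal pairs with distinct supports has at least $2^{r-1}$ supports, each with $\sigma(S)=\pm2$. Hence $2\mdp(r)>2^r+2^{c_0r}$. We may take $c=c_0/2$ in both theorems.
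\end{proof}

\section{Non-negative functions of low degree}\label{sec:fourier}

We now prove Theorem~\ref{thm:fourier}. We will show that the large coefficients of a counterexample occupy a substantial part of a subspace of dimension about $r$. Because these coefficients lie on sets of size exactly $r$, the subspace has two nearly disjoint information sets. Applying the parity test on both of them at once then contradicts non-negativity.

In this section, asymptotic notation refers to a sequence of values of $r$ tending to infinity. All other objects, including $n$, may depend on $r$.

\subsection{A weighted parity test}
Our weights come from a polynomial which almost isolates one point of a cube. Such polynomials are standard, see~\cite{kls,bcwz}, and the following version is enough for us.

\begin{lemma}\label{lem:poly}
If $\theta\geq2^{-o(r)}$, then there is a real polynomial $P$ of degree $o(r)$ with $P(0)=1$ and $|P(j)|\leq\theta$ for all integers $1\leq j\leq3r$.
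\end{lemma}

\begin{proof}
Let $N=3r$, and choose an integer $1\leq\ell=o(r)$ with $2^{-\ell}\leq\theta$. Let $C_b$ be the Chebyshev polynomial of degree $b$, and put
\[
P(z)=\prod_{i=1}^{\ell}\Big(1-\frac zi\Big)\cdot C_b\Big(\frac{N+\ell-2z}{N-\ell}\Big)\Big/C_b\Big(\frac{N+\ell}{N-\ell}\Big).
\]
Then $P(0)=1$ and $P(1)=\dots=P(\ell)=0$. At an integer $\ell<j\leq N$, the product has absolute value $\binom{j-1}{\ell}\leq(eN/\ell)^\ell$ and the numerator has absolute value at most $1$. The denominator is at least
\[
\frac12\bigg(\frac{\sqrt N+\sqrt\ell}{\sqrt N-\sqrt\ell}\bigg)^b\geq\frac12\exp\big(2b\sqrt{\ell/N}\big).
\]
So $|P(j)|\leq2^{-\ell}$ for some $b=O\big(\sqrt{N\ell}\,\log(eN/\ell)\big)$, and this is $o(r)$.
\end{proof}

For a density $\nu$, a subspace $G$ and a coset $\Gamma$ of $G$, define
\[
\nu_\Gamma=\frac1{|G|}\sum_{T\in\Gamma}\hat\nu(T)\chi_T.
\]
Recall that $\sum_{T\in G}\chi_T$ is $|G|$ times the indicator function of $G^\perp$. Hence, for any $T_0\in\Gamma$,
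\begin{equation}\label{eq:mass}
\nu_\Gamma(x)=\E_y\big[\nu(y)\,\chi_{T_0}(x+y)\,1_{G^\perp}(x+y)\big].
\end{equation}
In particular, $\nu_G(x)$ is the probability of the coset $x+G^\perp$ under the distribution with density $\nu$, and $|\nu_\Gamma|\leq\nu_G$.

\begin{lemma}\label{lem:test}
Let $\nu$ be a density, let $G$ be a subspace with information set $I$, and let $\Gamma$ be a coset of $G$.
\begin{enumerate}[(a)]
\item We have $\max|\nu_\Gamma|\geq|G|^{-1}\sum_{T\in\Gamma}\hat\nu(T)^2$.
\item Let $P$ be a polynomial of degree at most $k$ with $P(0)=1$ and $|P(j)|\leq\theta$ for all integers $1\leq j\leq|I|$. Then there is a function $Q$ with $|Q-\nu_\Gamma\chi_I|\leq\theta$ everywhere, which is a linear combination of the characters $\chi_{T+I}$ for which $T\in\Gamma$, $\hat\nu(T)\neq0$ and $|I\setminus T|\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $I$ is an information set, $\F_2^I\cap G^\perp=\{0\}$ and $|\F_2^I|=|G|$. So each set $x+\F_2^I$ meets each coset of $G^\perp$ exactly once, and \eqref{eq:mass} gives
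\begin{equation}\label{eq:lone}
\sum_{z\in\F_2^I}|\nu_\Gamma(x+z)|\leq1\qquad\text{for every }x.
\end{equation}
The characters $\chi_T$ with $T\in\Gamma$ restrict to distinct characters of $\F_2^I$. By Parseval's identity, $\sum_{z\in\F_2^I}\nu_\Gamma(z)^2=|G|^{-1}\sum_{T\in\Gamma}\hat\nu(T)^2$. Together with \eqref{eq:lone}, this proves (a).

For (b), we let the coordinates in $I$ vary and count with signs as before, but now we weight each point by its distance from $x$. That is, we set
\[
Q(x)=\sum_{z\in\F_2^I}\nu_\Gamma(x+z)\,\chi_I(x+z)\,P(|z|).
\]
The term $z=0$ equals $\nu_\Gamma(x)\chi_I(x)$. By \eqref{eq:lone}, the other terms sum to at most $\theta$ in absolute value. Expanding $\nu_\Gamma$, we find
\[
Q=\sum_{T\in\Gamma}\hat\nu(T)\,\chi_{T+I}\cdot\frac1{|G|}\sum_{z\in\F_2^I}\chi_{I\setminus T}(z)P(|z|).
\]
The function $z\mapsto P(|z|)$ has degree at most $k$, so the inner sum vanishes when $|I\setminus T|>k$.
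\end{proof}

The first use of the test is to find a set which contains nearly all of a given information set.

\begin{corollary}\label{cor:long}
Let $\nu$ be a density of degree at most $r$, and let $\delta\geq2^{-o(r)}$. Let $G$ be a subspace of dimension at most $3r$ with information set $I$. Suppose that a coset $\Gamma$ of $G$ satisfies $|\Gamma\cap\Spec_\delta(\nu)|\geq2^{-o(r)}|G|$. Then some $T\in\Gamma$ has $|T|\leq r$ and $|I\setminus T|=o(r)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:test}(a) we have $\alpha:=\max|\nu_\Gamma|\geq2^{-o(r)}$. Apply Lemma~\ref{lem:test}(b) with the polynomial given by Lemma~\ref{lem:poly} for $\theta=\alpha/2$. The function $Q$ is then not identically zero. So some $T\in\Gamma$ has $\hat\nu(T)\neq0$ and $|I\setminus T|=o(r)$, and $|T|\leq r$ by the bound on the degree.
\end{proof}

\subsection{Finding a subspace}
The first step in the next proof is an argument of Bourgain (see~\cite[Section~4.6]{taovu}).

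\begin{lemma}\label{lem:subspace}
Let $\nu$ be a density, let $\delta\geq2^{-o(r)}$, and let $A\subseteq\Spec_\delta(\nu)$ be non-empty. Suppose that $|\Spec_{\delta^2/2}(\nu)|\leq2^{o(r)}|A|$. Then there is a subspace $H$ with $|H|\leq2|A|$ and $|A\cap H|\geq2^{-o(r)}|A|$.
\end{lemma}

\begin{proof}
Let $\varepsilon_S$ be the sign of $\hat\nu(S)$, and put $\phi=\sum_{S\in A}\varepsilon_S\chi_S$. As $\nu$ is a density, the Cauchy--Schwarz inequality gives
\[
\delta^2|A|^2\leq(\E[\nu\phi])^2\leq\E[\nu\phi^2]\leq\sum_{S,S'\in A}|\hat\nu(S+S')|.
\]
Each term is at most $1$, so at least $\delta^2|A|^2/2$ pairs $(S,S')$ have their sum in $B=\Spec_{\delta^2/2}(\nu)$. By Cauchy--Schwarz again, $A$ has at least $\delta^4|A|^4/(4|B|)\geq2^{-o(r)}|A|^3$ additive quadruples.

By Theorems~\ref{thm:bsg} and~\ref{thm:pfr}, a subset of $A$ of size at least $2^{-o(r)}|A|$ is covered by $2^{o(r)}$ cosets of a subspace of size at most $|A|$. Take the coset which contains the most elements of $A$, and let $H$ be its linear span.
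\end{proof}

To check the hypothesis of Lemma~\ref{lem:subspace}, we need to know that there are not too many large coefficients. For this we pigeonhole over a sequence of thresholds, as in the work of Bourgain, Glibichuk and Konyagin~\cite{bgk}.

\begin{lemma}\label{lem:count}
If $\nu$ is a density of degree at most $r$ and $1\geq\delta\geq2^{-o(r)}$, then $|\Spec_\delta(\nu)|\leq2^{r+o(r)}$.
\end{lemma}

\begin{proof}
Put $\delta_0=\delta$, $\delta_{j+1}=\delta_j^2/2$ and $B_j=\Spec_{\delta_j}(\nu)$, so that $\varnothing\in B_0\subseteq B_1\subseteq\cdots$. Choose $J\to\infty$ so slowly that $\delta_J\geq2^{-o(r)}$. By Parseval's identity and Theorem~\ref{thm:hyper},
\[
|B_J|\leq e^{2r}\delta_J^{-2}\leq2^{3r-1}
\]
for large $r$. Hence some $j<J$ has $|B_{j+1}|\leq2^{3r/J}|B_j|=2^{o(r)}|B_j|$.

Lemma~\ref{lem:subspace}, applied to $A=B_j$, gives a subspace $H$ with $|H|\leq2|B_j|\leq2^{3r}$ and $|B_j\cap H|\geq2^{-o(r)}|B_j|$. So Corollary~\ref{cor:long} applies with $\Gamma=G=H$. It shows that all but $o(r)$ elements of an information set of $H$ lie in a set of size at most $r$. Therefore $\dim H\leq r+o(r)$, and $|B_0|\leq|B_j|\leq2^{o(r)}|H|\leq2^{r+o(r)}$.
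\end{proof}

\subsection{Two information sets}
We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Suppose that the theorem is false. Then, along some sequence $r\to\infty$, there are densities $\nu$ of degree at most $r$, thresholds $1\geq\delta\geq2^{-o(r)}$, and families $A\subseteq\Spec_\delta(\nu)$ of sets of size exactly $r$, such that $|A|\geq2^{r-o(r)}$. Lemma~\ref{lem:count} gives $|A|\leq|\Spec_{\delta^2/2}(\nu)|\leq2^{r+o(r)}$. So by Lemma~\ref{lem:subspace} there is a subspace $H$ with
\[
h:=\dim H=r+o(r)\qquad\text{and}\qquad\beta:=\frac{|A\cap H|}{|H|}\geq2^{-o(r)}.
\]
We may assume that $h\leq3r$.

We first show that $H$ has two nearly disjoint information sets. By Theorem~\ref{thm:union} there are disjoint independent sets $I_1,I_2$ and a partition $[n]=F\cup E$ such that
\begin{equation}\label{eq:union}
|I_1|+|I_2|=2\rho(F)+|E|.
\end{equation}
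Each of $I_1$ and $I_2$ has at most $\rho(F)$ elements in $F$, so \eqref{eq:union} forces $E\subseteq I_1\cup I_2$.

If $T$ is a uniformly random element of $H$, then $T\cap E\cap I_i$ is a uniformly random subset of $E\cap I_i$, for $i=1,2$. Put $a=\sqrt{\tfrac32r\ln(8/\beta)}=o(r)$. Hoeffding's inequality, applied to each of these two sets, gives
\[
\mathbb{P}\big(|T\cap E|>|E|/2+2a\big)\leq2\exp\big(-2a^2/(3r)\big)=\beta/4.
\]
So at most a quarter of the sets $S\in A\cap H$ have $|S\cap E|>|E|/2+2a$.

Let $G=\{T\in H:T\cap F=\varnothing\}$, which has dimension $h-\rho(F)$. The cosets of $G$ in $H$ with fewer than $\beta|G|/2$ elements of $A$ together contain less than half of $A\cap H$. We can therefore choose $S\in A\cap H$ with
\[
|S\cap E|\leq|E|/2+2a\qquad\text{and}\qquad|(S+G)\cap A|\geq\beta|G|/2.
\]
Let $I$ be an information set of $G$. Then $I\subseteq E$ and $|I|=h-\rho(F)$. By Corollary~\ref{cor:long} there is $T\in S+G$ with $|T|\leq r$ and $|I\setminus T|=o(r)$. Now $T$ agrees with $S$ on $F$, and $|T|\leq r=|S|$, so $|T\cap E|\leq|S\cap E|$. Hence
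\[
h-\rho(F)\leq|T\cap E|+o(r)\leq|E|/2+o(r).
\]
By \eqref{eq:union} this says that $|I_1|+|I_2|\geq2h-o(r)$. Extend $I_1$ and $I_2$ to information sets $J_1$ and $J_2$ of $H$. This adds only $o(r)$ elements, so
\begin{equation}\label{eq:far}
|J_1+J_2|\geq2r-o(r).
\end{equation}

We now apply the test on both information sets. Let $p=\nu_H$. This function has degree at most $r$, takes values in $[0,1]$, has mean $1/|H|$, and is constant on each of the $|H|$ cosets of $H^\perp$. By Lemma~\ref{lem:test}(a), its maximum $\alpha$ is at least $\beta\delta^2\geq2^{-o(r)}$.

Put $\theta=\alpha^3/4$, and take a polynomial $P$ of degree at most $k=o(r)$ from Lemma~\ref{lem:poly}. For $i=1,2$, Lemma~\ref{lem:test}(b) with $\Gamma=G=H$ and $I=J_i$ gives a function $Q_i$ such that
\[
|Q_i\chi_{J_i}-p|\leq\theta.
\]
Every character $\chi_{T+J_i}$ occurring in $Q_i$ has $|T|\leq r$ and $|J_i\setminus T|\leq k$, and so
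\[
|T+J_i|=|T|-h+2|J_i\setminus T|\leq r-h+2k=o(r).
\]
Thus $pQ_1Q_2$ has degree at most $r+o(r)$. In view of \eqref{eq:far}, for large $r$ we have
\[
\E\big[pQ_1Q_2\chi_{J_1+J_2}\big]=0.
\]
On the other hand, since $0\leq p\leq1$, at every point we have
\[
p\cdot(Q_1\chi_{J_1})(Q_2\chi_{J_2})\geq p^3-3\theta p.
\]
The function $p$ equals $\alpha$ on a whole coset of $H^\perp$, so the right-hand side has mean at least $(\alpha^3-3\theta)/|H|>0$. This contradiction proves the theorem.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

Theorems~\ref{thm:main} and~\ref{thm:single} show that the excess over the volume bound is exponential, but they do not identify the base. This seems to be the main problem left.

\begin{question}\label{qu:exponent}
Is $\mdp(r)-2^{r-1}=2^{(1/2+o(1))r}$ as $r\to\infty$ through even values? Is $u(r)-2^r=2^{(1/2+o(1))r}$?
\end{question}

Theorem~\ref{thm:fourier} alone cannot give a positive answer. The function on $\{0,1\}^3$ which equals $4$ at the two constant points, and $0$ elsewhere, is a density of degree $2$ with three coefficients equal to $1$ on sets of size $2$. A product of $r/2$ copies has $3^{r/2}$ coefficients equal to $1$ on sets of size $r$, so $c_0\leq1-\frac12\log_23<0.21$. It would be interesting to know whether this product is essentially the extremal example.

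\begin{question}
Let $\nu$ be a density of degree at most $r$. Can there be more than $3^{r/2+o(r)}$ sets $S$ of size $r$ with $|\hat\nu(S)|\geq2^{-o(r)}$?
\end{question}

A direct proof of Theorem~\ref{thm:fourier}, avoiding Theorems~\ref{thm:bsg} and~\ref{thm:pfr}, would also be welcome, as it might give a reasonable value of $c_0$.

Finally, one can use $q\geq3$ colours. Each edge then forbids $q$ colourings of its vertices, any two of which differ at every vertex, and the volume bound becomes $q^{r-1}$.

\begin{question}
Fix $q\geq3$. Is there a constant $c>0$ such that, for all large $r$, every $r$-uniform hypergraph which is not $q$-DP-colourable has at least $q^{r-1}+2^{cr}$ edges?
\end{question}

\end{document}
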